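\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand\AA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathbb{G}}
\newcommand\kk{\mathbf{k}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\oY{\overline{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
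\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{$\AA^1$-curves on Arbitrary Log Fano Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhu found very free $\AA^1$-curves on log Fano complete intersections which are general and have tame boundary. We show that $\AA^1$-connectedness needs neither hypothesis: on every smooth log Fano complete intersection in positive characteristic, any finite set of interior points lies on a single $\AA^1$-curve. Arbitrary jets can be prescribed as well if and only if the boundary is tame. When the boundary contains a free rational curve, in particular for a general pair of any type, we show that the pair is separably $\AA^1$-uniruled, and that it is separably $\AA^1$-connected exactly when the boundary is tame.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

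\subsection{The background and main results}

On an open variety, affine lines take over the role that rational curves play on a projective one. We work over an algebraically closed field $\kk$ of characteristic $p\geq 0$, and use the following notions.

\begin{definition}
Let $X$ be a smooth projective variety, and $D\subset X$ a simple normal crossings divisor.
\begin{enumerate}
\item An \emph{$\AA^1$-curve} is a morphism $f:\PP^1\to X$ with $f^{-1}(D)=\{\infty\}$ as a set. It is \emph{free} if $f^*T_X(-\log D)$ is nef, and \emph{very free} if this bundle is ample.
\item The pair $(X,D)$ is \emph{$\AA^1$-connected} if the members of some family of $\AA^1$-curves join two general points of $X$.
\item The pair is \emph{separably $\AA^1$-uniruled} if it has a free $\AA^1$-curve, and \emph{separably $\AA^1$-connected} if it has a very free one.
\end{enumerate}
\end{definition}

Our subject is the log Fano complete intersections of Section \ref{ss:pairs}. Their boundary is cut out by a form $G$ of degree $d_b$. It is called \emph{tame} if $p\nmid d_b$, and \emph{wild} otherwise. The earlier results in positive characteristic are as follows.
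\begin{enumerate}
\item Chen and Zhu \cite[Theorems 1.4 and 1.7]{CZ} prove separable rational connectedness for a general Fano complete intersection, and separable $\AA^1$-connectedness for a general log Fano one with tame boundary.
\item Without a boundary, Tian \cite{Tian} shows that a smooth Fano complete intersection with a free rational curve has a very free one. Starr, Tian and Zong \cite[Theorem 1.7]{STZ} find free lines when the index is at least two and $p$ exceeds the degrees of the equations.
\item For a wild boundary in $X=\PP^n$, Zhu observed that no $\AA^1$-curve is very free, see \cite[Proposition 1.5]{CC}. Chen and Contreras \cite{CC} show that the plane with a conic in characteristic two is nevertheless $\AA^1$-connected and separably $\AA^1$-uniruled.
\end{enumerate}
The Fano condition alone does not guarantee free curves, by an example of Waldron and Witaszek \cite{WW}. We are led to the following question, whose second half is \cite[Question 1.8]{CZ}.

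\begin{question}\label{q:main}
What remains of the theorem of Chen and Zhu when the pair is not general, or when the boundary is wild?
\end{question}

Our first theorem assumes neither generality nor tameness, and puts no condition on the index or on the size of $p$.

\begin{thm}\label{thm:main}
Let $p>0$, and let $(X,D)$ be any smooth log Fano complete intersection.
\begin{enumerate}
\item Every finite subset of $X\smallsetminus D$ lies on an $\AA^1$-curve. In particular $(X,D)$ is $\AA^1$-connected.
\item If the boundary is tame, the inclusion of any finite curvilinear subscheme of $X\smallsetminus D$ factors through an $\AA^1$-curve.
\item If the boundary is wild, every $\AA^1$-curve is annihilated by the nonzero form $d\log G$, and none is very free.
\end{enumerate}
\end{thm}

The second theorem determines the separable behavior as soon as the boundary has one free rational curve.

\begin{thm}\label{thm:separable}
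Let $p\geq 0$, and let $(X,D)$ be a smooth log Fano complete intersection such that $D$ contains a nonconstant free rational curve. Then there is an $\AA^1$-curve $f$ such that $f^*T_X(-\log D)$ is
\begin{enumerate}
\item ample, if the boundary is tame;
\item the direct sum of $\cO$ and an ample bundle, if the boundary is wild.
\end{enumerate}
\end{thm}

The hypothesis on $D$ holds when $p=0$, when $\dim X\leq 3$, and in the range of \cite{STZ} recalled above. By \cite[Theorem 1.4]{CZ} it also holds for a general pair. This gives a complete answer to \cite[Question 1.8]{CZ}:

\begin{corollary}
In every characteristic, a general log Fano complete intersection of any type is $\AA^1$-connected and separably $\AA^1$-uniruled. It is separably $\AA^1$-connected if and only if its boundary is tame.
\end{corollary}

A boundary made of several hypersurface sections produces nonconstant invertible functions on the interior, and these are constant along $\AA^1$-curves. It turns out that there is no other obstruction.

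\begin{corollary}\label{cor:snc}
Let $p>0$, and let $X\subset\PP^n$ be a smooth complete intersection of type $(d_1,\dots,d_l)$. Let $D=D_1+\dots+D_\kappa$, where the $D_i$ are smooth hypersurface sections of degrees $b_i$ meeting transversally, $\kappa\geq1$, and $\sum d_i+\sum b_i\leq n$. A finite subset of $X\smallsetminus D$ lies on an $\AA^1$-curve if and only if every invertible function on $X\smallsetminus D$ is constant on it.
\end{corollary}

\begin{remark}
The best possible answer to Question \ref{q:main} would add that \emph{every} smooth pair with tame boundary is separably $\AA^1$-connected. We do not prove this. The curves of Theorem \ref{thm:main} are found over a field extension which may be inseparable, and we do not know that they are free. Theorem \ref{thm:separable} reduces the missing statement to the existence of a free rational curve on $D$.
\end{remark}

\subsection{Log Fano and affine complete intersections}\label{ss:pairs}

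Let $F_1,\dots,F_l,G$ be forms in $x=(x_0,\dots,x_n)$ of positive degrees $d_1,\dots,d_l,d_b$, with $d_b+\sum d_i\leq n$. Put
\[
X=\{F_1=\dots=F_l=0\}\subset\PP^n,\qquad D=X\cap\{G=0\}.
\]
We call $(X,D)$ a \emph{smooth log Fano complete intersection} if the schemes $X$ and $D$ are smooth of codimensions $l$ and $l+1$. We assume $\dim X\geq 2$, since in dimension one the pair is $(\PP^1,\infty)$.

Theorem \ref{thm:main} will follow from a statement about affine varieties, which are allowed to be singular.

\begin{notation}\label{not:affine}
Let $f_1,\dots,f_c\in\kk[x_0,\dots,x_n]$ have positive degrees $e_1,\dots,e_c$ with $\sum e_i\leq n$. Assume that their leading forms define a smooth complete intersection $D\subset\PP^n$ of dimension $n-c\geq 1$. Put
\[
Y=\{f_1=\dots=f_c=0\}\subset\AA^{n+1},\qquad N=n+1-c.
\]
\end{notation}

\begin{thm}\label{thm:affine}
Let $p>0$, and let $Y$ be as in Notation \ref{not:affine}. Let $y_1,\dots,y_M\in Y(\kk)$ be distinct points, and let $\gamma_j:\Spec\kk[T]/(T^{r_j})\to Y$ be a jet centered at $y_j$, where $r_j=1$ if $y_j$ is a singular point. Then there are a morphism $f:\AA^1\to Y$, points $z_j\in\AA^1$, and local parameters $T_j$ at $z_j$, such that
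\[
f\equiv\gamma_j(T_j)\pmod{T_j^{r_j}}\qquad\text{for all }j.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:snc}}

We first deduce these two results from Theorem \ref{thm:affine}. In both cases $X\smallsetminus D$ is affine, so a nonconstant morphism $\AA^1\to X\smallsetminus D$ extends to an $\AA^1$-curve. The morphism of Theorem \ref{thm:affine} is nonconstant once $M\geq2$, which we arrange by adding points of $Y$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variety $Y=\{F_1=\dots=F_l=G-1=0\}$ is as in Notation \ref{not:affine}, and $Y\to X\smallsetminus D$ is a $\mu_{d_b}$-torsor. Points always lift to $Y$. In the tame case the torsor is \'etale, so $Y$ is smooth and jets lift too. Theorem \ref{thm:affine} now gives the curves in (1) and (2). To obtain a family joining two general points, apply this over an algebraic closure of $\kk(X\times X)$.

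If $p\mid d_b$, then $d\log G$ is a global section of $\Omega_X(\log D)$ with residue $1$. It pulls back to zero on an $\AA^1$-curve $f$, because $H^0(\Omega_{\PP^1}(\log\infty))=0$. It also defines a map $f^*T_X(-\log D)\to\cO$ which is surjective at $\infty$, so $f$ is not very free. This last argument is Zhu's, see \cite[Proposition 1.5]{CC}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:snc}]
The condition is clearly necessary. Let $G_i$ be an equation of $D_i$. The functions $\prod G_i^{m_i}$ with $\sum m_ib_i=0$ are invertible on $X\smallsetminus D$. Suppose they are constant on the given set, and lift its points to $\AA^{n+1}$. The values of $(G_1,\dots,G_\kappa)$ at the lifts lie in one coset of the subtorus $\{(\lambda^{b_1},\dots,\lambda^{b_\kappa})\}\subset\GG_m^\kappa$. After rescaling, the lifts therefore lie on one variety $Y=\{F_i=0,\ G_j=g_j\}$, where the $F_i$ define $X$ and $g_j\in\kk^*$. If $\bigcap D_i$ has positive dimension, apply Theorem \ref{thm:affine}. Otherwise all degrees equal one, and $Y$ is a line.
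\end{proof}

We now describe the rest of the paper. Section \ref{sec:boundary} studies the extension $\cE_D$ of $T_D$ by the Euler field, and Section \ref{sec:free} deduces Theorem \ref{thm:separable}. Theorem \ref{thm:affine} cannot start from a free curve, so it needs another source of curves. Guo and Xie found that suitable jets along a projective curve of positive anticanonical degree are jets of actual rational curves, thanks to the divergence of the harmonic series. Their theorem is stated in \cite[Section 2]{CT}, where Chen and Tseng use it to produce affine lines over $\mathbb{C}$.

In Section \ref{sec:jets} we prove a relative form of this theorem in any characteristic. All the positivity is put into one auxiliary coordinate $u$, which forces $u$ to be nonconstant on the resulting curve. In Section \ref{sec:interpolation} we apply it to a modification of $Y\times\AA^1$ in which the fiber $u=a_j$ lies over the point $y_j$. A nonconstant polynomial takes every value $a_j$, so the curve visits every $y_j$.

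\section{Positivity on the Fano boundary}\label{sec:boundary}

In this section $D\subset\PP^n$ is a smooth complete intersection of type $(e_1,\dots,e_c)$ and positive dimension, with $\sum e_i\leq n$. We call $D$ \emph{exceptional} if it is a conic and $p=2$. The Jacobian matrix and the Euler field give exact sequences
\begin{gather}
0\to\cE_D\to\cO_D(1)^{\oplus(n+1)}\to\textstyle\bigoplus_i\cO_D(e_i)\to0,\label{eq:jacobian}\\
0\to\cO_D\to\cE_D\to T_D\to0.\label{eq:euler}
\end{gather}
The bundle $\cE_D$ has rank $N=n+1-c$.

\begin{lemma}\label{lem:negative}
If $\dim D\geq3$, every nonzero subsheaf of $\cE_D^\vee$ has negative degree.
\end{lemma}
\begin{proof}
By the Grothendieck--Lefschetz theorem, $\cO(1)$ generates the Picard group of $D$. A subsheaf of rank $r\geq1$ and nonnegative degree would therefore give a nonzero section of $\bigwedge^r\cE_D^\vee$. We have $H^0(\Omega_D^r)=0$ for $0<r<\dim D$ by \cite[XI, Th\'eor\`eme 1.5]{SGA7}, and for $r=\dim D$ because $D$ is Fano. The sequence
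\[
0\to\Omega_D^r\to\textstyle\bigwedge^r\cE_D^\vee\to\Omega_D^{r-1}\to0
\]
excludes $r\geq2$. The dual of \eqref{eq:jacobian} excludes $r=1$, since $H^1(\cO_D(-e_i))=0$.
\end{proof}

The next proof adapts the argument of Tian \cite{Tian} from $T_D$ to $\cE_D$.

\begin{proposition}\label{prop:ample}
Suppose that $D$ is not exceptional. If $\dim D\leq 2$, or if $D$ contains a nonconstant free rational curve, then there is $f:\PP^1\to D$ with $f^*\cE_D$ ample.
\end{proposition}
\begin{proof}
First let $\dim D\geq3$. For a nonconstant free curve $f$, the bundle $f^*\cE_D$ is nef by \eqref{eq:euler}, and $h^0(f^*\cE_D^\vee)$ counts its trivial summands. Let $\rho$ be the least value of this number. Let $V$ be a connected component of the open subscheme of $\Mor(\PP^1,D)$ of nonconstant free curves attaining $\rho$. Both $V$ and the evaluation $\mathrm{ev}:\PP^1\times V\to D$ are smooth. The spaces $H^0(f^*\cE_D^\vee)$ generate a subbundle $W\subset\mathrm{ev}^*\cE_D^\vee$ of rank $\rho$.

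Suppose that $f(t)=f'(t')$ with $f,f'\in V$. On the nodal union of the two curves, the space of sections of $\cE_D^\vee$ is $W_{(t,f)}\cap W_{(t',f')}$. The union deforms to a free rational curve \cite[II.7.6]{Kollar}. By semicontinuity and the minimality of $\rho$, we get $W_{(t,f)}=W_{(t',f')}$.

The fiber square of $\mathrm{ev}$ is reduced, so $W$ descends to a subbundle of $\cE_D^\vee$ on the open image of $\mathrm{ev}$. Extend it to a coherent subsheaf on $D$. Its determinant has degree zero on the curves of $V$, hence is trivial. Lemma \ref{lem:negative} gives $\rho=0$.

Now let $\dim D\leq2$. Then $D$ has a very free curve $f$ whose degree $e$ is not divisible by $p$. Indeed, a line or a plane has one of degree $1$, and a conic has one of degree $2$. A quadric surface has such curves of degrees $2$ and $3$. A cubic or quartic del Pezzo surface is a blow-up of the plane, where a general line and a general conic through one center give very free curves of degrees $3$ and $5$.

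The partial derivatives of the coordinates of $f$ define a map $\cO(1)^{\oplus2}\to f^*\cE_D$. It sends the Euler section to $e$ times the Euler section. So any map $f^*\cE_D\to\cO$ kills the Euler section, factors through the ample bundle $f^*T_D$, and vanishes. Thus $f^*\cE_D$ is ample.
\end{proof}

Without a free curve we still have the following.

\begin{proposition}\label{prop:vanishing}
Let $p>0$, and suppose that $D$ is not exceptional. There is $\epsilon>0$ such that
\[
H^0\bigl(D,\Sym^w\bigl((\cE_D^\vee)^{\oplus N}\bigr)(j)\bigr)=0\qquad\text{for all }w\geq1\text{ and }j<\epsilon w.
\]
\end{proposition}
\begin{proof}
If $\dim D\leq2$, the deformations of the curve $f$ of Proposition \ref{prop:ample} cover a dense subset of $D$, and $\epsilon=1/\deg f$ works.

Let $\dim D\geq3$, and normalize slopes so that $\cO(1)$ has slope $1$. We use two standard theorems. If $\Omega_D$ has no subsheaf of positive slope, then semistable sheaves on $D$ are strongly semistable \cite[Theorem 2.1]{MR}. Tensor products of symmetric powers of strongly semistable bundles, defined away from codimension two, are semistable \cite[Theorem 3.23]{RR}.

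By Lemma \ref{lem:negative} the first theorem applies, and the Harder--Narasimhan factors of $(\cE_D^\vee)^{\oplus N}$ have slopes at most $-\epsilon$ for some $\epsilon>0$. Away from codimension two, the $w$-th symmetric power is then filtered by semistable bundles of slopes at most $-\epsilon w$. The vanishing follows.
\end{proof}

\section{Free $\AA^1$-curves from the Fano boundary}\label{sec:free}

Let $(X,D)$ be a smooth log Fano complete intersection. Let $X^\circ\subset X$ be the open set where the Jacobian matrix of $(F_1,\dots,F_l,G)$,
\[
\cO_X(1)^{\oplus(n+1)}\longrightarrow\textstyle\bigoplus_i\cO_X(d_i)\oplus\cO_X(d_b),
\]
is surjective, and let $\cE_X$ be its kernel on $X^\circ$. Then $D\subset X^\circ$ and $\cE_X|_D=\cE_D$. The next lemma should be compared with \cite[Lemma 2.1]{CZ}.

\begin{lemma}\label{lem:log}
If the boundary is tame, then $\cE_X\cong T_X(-\log D)$ on $X^\circ$. If it is wild, then the Euler field lies in $\cE_X$, and on $X^\circ$ there is an exact sequence
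\[
0\to\cE_X/\cO\to T_X(-\log D)\to\cO\to0.
\]
\end{lemma}
\begin{proof}
Let $\cA\subset\cO_X(1)^{\oplus(n+1)}$ consist of the vectors $\eta$ such that all $dF_i(\eta)$ vanish and $G$ divides $dG(\eta)$. The quotient of $\cA$ by the Euler field is $T_X(-\log D)$. On $X^\circ$, the map $\eta\mapsto dG(\eta)/G$ is a surjection $\cA\to\cO$ with kernel $\cE_X$. It sends the Euler field to $d_b$. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separable}]
Suppose first that $D$ is exceptional and the boundary is tame. Then $X=\PP^1\times\PP^1$ and we may take $D$ to be the diagonal. The log tangent bundle is an extension of $\mathrm{pr}_1^*T_{\PP^1}$ by $\mathrm{pr}_2^*T_{\PP^1}(-D)$. On the $\AA^1$-curve $t\mapsto(t,t+t^{-1})$ these have degrees $2$ and $1$, so the curve is very free.

In the remaining cases there is $f_0:\PP^1\to D$ with $f_0^*T_D$ ample, and with $f_0^*\cE_D$ ample if the boundary is tame. This follows from Proposition \ref{prop:ample}, or from $D\cong\PP^1$ in the exceptional wild case. Let $e$ be the degree of $f_0$, and consider
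\[
(F_1,\dots,F_l,G):H^0(\cO(e))^{\oplus(n+1)}\longrightarrow\textstyle\bigoplus_iH^0(\cO(d_ie))\oplus H^0(\cO(d_be)).
\]
This morphism sends the coordinates of $f_0$ to zero. It is smooth there, because $H^1(f_0^*\cE_D)=0$.

Let $t_0$ be a linear form on $\PP^1$ vanishing at $\infty$, and let $Z$ be the preimage of the line $\{(0,\dots,0,\lambda t_0^{d_be})\}$. The function $\lambda$ is smooth on $Z$ at $f_0$, so every neighborhood of $f_0$ in $Z$ has a point with $\lambda\neq0$. In a small enough neighborhood, such a point defines an $\AA^1$-curve $f:\PP^1\to X^\circ$. Since ampleness is an open condition, we may assume that $f^*\cE_X$ is ample in the tame case, and that $f^*(\cE_X/\cO)$ is ample in the wild case. Now apply Lemma \ref{lem:log}, noting that an extension of $\cO$ by an ample bundle on $\PP^1$ splits.
\end{proof}

\section{From jets to polynomial curves}\label{sec:jets}

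\subsection{Systems of charts}

Let $C$ be a smooth connected projective curve over $\kk$, with function field $K$. For a closed point $v\in C$, write $\cO_v=\kk[[t_v]]$ for the completed local ring and $K_v$ for its fraction field. Let $A$ be a finitely generated $K$-algebra with a smooth $K$-point $o$. Fix formal coordinates $(u,s)=(u,s_1,\dots,s_N)$ at $o$, where $N\geq1$ and $u\in A$. Taylor expansion gives a homomorphism $A\to K[[u,s]]$.

\begin{definition}\label{def:charts}
A \emph{positive system of charts} is a choice, for every $v$, of formal coordinates $(u_v,s_v)$ on $K_v[[u,s]]$ with the following properties.
\begin{enumerate}
\item For all but finitely many $v$ we have $(u_v,s_v)=(u,s)$.
\item There are scalars $\alpha_v,\beta_v\in K_v^*$ with
\[
u_v=\alpha_vu,\qquad s_v\equiv\beta_vs\pmod{(u)+(s)^2},
\]
and they satisfy $\sum_v\ord_v\alpha_v>0$ and $\sum_v\ord_v\beta_v\geq0$.
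\item For each $h\in A$ there are integers $n_v(h)\geq0$, almost all zero, such that $h\in t_v^{-n_v(h)}\cO_v[[u_v,s_v]]$ for every $v$.
\end{enumerate}
\end{definition}

It is enough to check (3) on generators of $A$.

\begin{proposition}\label{prop:polynomial}
Suppose that a positive system of charts exists. Let $I$ be a set of positive integers with $\sum_{\ell\in I}1/\ell=\infty$. Then there is a $K$-algebra homomorphism $A\to\overline K[z]$ which sends $u$ to a nonzero polynomial whose exponents all lie in $I$.
\end{proposition}

The proof occupies the rest of this section. Replacing $s_v$ by $t_v^{-1}s_v$ at one point $v$ preserves (1) and (3), so we may assume that
\begin{equation}\label{eq:beta}
\textstyle\sum_v\ord_v\beta_v=0.
\end{equation}
Put $\sigma=\sum_v\ord_v\alpha_v>0$.

\subsection{A jet with many zeros}

Fix $m\geq\min I$, and put $I_m=I\cap[1,m]$. Let $\mathcal J$ be the affine space over $K$ of jets
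\[
u(z)=\sum_{\ell\in I_m}u^{(\ell)}z^\ell,\qquad s(z)=\sum_{\ell=1}^ms^{(\ell)}z^\ell\pmod{z^{m+1}}.
\]
It has dimension $R=Nm+|I_m|$. Grade its coordinate ring $S$ by giving weight $\ell$ to the coefficients of $z^\ell$.

Substitute such a jet into $(u_v,s_v)$. The resulting coefficients are $u_v^{(\ell)}=\alpha_vu^{(\ell)}$ for $\ell\in I_m$, and
\begin{equation}\label{eq:triangular}
s_v^{(\ell)}=\beta_vs^{(\ell)}+\bigl(\text{terms in $u^{(\ell)}$ and in variables of weight less than $\ell$}\bigr)
\end{equation}
for $1\leq\ell\leq m$, where $u^{(\ell)}=0$ if $\ell\notin I$. We call them the \emph{$v$-coordinates}. They are homogeneous and freely generate $S\otimes K_v$. Let $S^v$ be the $\cO_v$-algebra they generate.

Let $C'\to C$ be a finite morphism from a smooth connected projective curve with function field $K'$, and let $\iota\in\mathcal J(K')$ be nonzero. For $v'\in C'$ over $v$, define $\nu_{v'}$ as the minimum of $\ord_{v'}(g(\iota))/\ell$, where $g$ runs over the $v$-coordinates and $\ell$ is the weight of $g$. Almost all $\nu_{v'}$ vanish, and
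\begin{equation}\label{eq:order}
\ord_{v'}g(\iota)\geq\ell\,\nu_{v'}\qquad\text{for every $g\in S^v$ of weight $\ell$.}
\end{equation}

\begin{lemma}\label{lem:small}
Put $\lambda=\frac{\sigma}{R}\sum_{\ell\in I_m}\frac1\ell$. There are $C'$ and $\iota$ as above with
\[
\sum_{v'}\nu_{v'}>\frac\lambda2\,[K':K].
\]
\end{lemma}
\begin{proof}
Let $\cS_w$ be the vector bundle on $C$ with generic fiber $S_w$ and completed stalks $S^v_w$. By \eqref{eq:triangular}, the monomials of weight $w$ in the $v$-coordinates are obtained from those in the original coordinates by a matrix which is triangular for a lexicographic order. The diagonal entry of a monomial of degree $a$ in the $u^{(\ell)}$ and degree $b$ in the $s^{(\ell)}$ is $\alpha_v^a\beta_v^b$. By \eqref{eq:beta}, the slope of $\cS_w$ is thus $-\sigma$ times the average of $a$ over the monomials of weight $w$.

These monomials are the lattice points of a simplex. At its barycenter, a variable of weight $\ell$ has exponent $w/(R\ell)$. Hence, as $w\to\infty$ through multiples of $m!$,
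\begin{equation}\label{eq:slope}
\deg\cS_w/\rk\cS_w=-(\lambda+o(1))\,w.
\end{equation}

The algebra $\bigoplus_w\cS_w$ is generated in weights at most $m$, and $\mathbf P=\Proj_C\bigoplus_w\cS_w$ is a projective variety of dimension $R$. For a sufficiently divisible multiple $w_0$ of $m!$, the sheaf $\cO(w_0)$ is a relatively ample line bundle generated by $\cS_{w_0}$. Let $\zeta=c_1(\cO(w_0))/w_0$, and let $\Phi$ be the class of a fiber. Asymptotic Riemann--Roch gives
\[
\rk\cS_w=\frac{\zeta^{R-1}\Phi}{(R-1)!}\,w^{R-1}+O(w^{R-2}),\qquad
\deg\cS_w=\frac{\zeta^R}{R!}\,w^R+O(w^{R-1})
\]
for multiples $w$ of $w_0$. By \eqref{eq:slope} we get $\zeta^R=-R\lambda\,\zeta^{R-1}\Phi$, and therefore
\[
\bigl(\zeta+\tfrac\lambda2\Phi\bigr)^R=-\tfrac{R\lambda}2\,\zeta^{R-1}\Phi<0.
\]
A nef class has nonnegative top self-intersection, by Kleiman's theorem. So $\zeta+\frac\lambda2\Phi$ has negative degree on some integral curve in $\mathbf P$. This curve dominates $C$, since $\zeta$ is relatively ample.

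Take a finite cover $C'$ of the curve whose generic point lifts to a nonzero $\iota\in\mathcal J(K')$. Evaluation at $\iota$ identifies the pullback of $\cO(w_0)$ to $C'$ with the fractional ideal of order $w_0\nu_{v'}$ at each $v'$. Thus $\zeta\cdot C'=-\sum\nu_{v'}$, while $\Phi\cdot C'=[K':K]$. The inequality follows.
\end{proof}

\subsection{The jet is a polynomial curve}

\begin{proof}[Proof of Proposition \ref{prop:polynomial}]
The jet $\iota$ of Lemma \ref{lem:small} defines a homomorphism
\[
A\to K'[z]/(z^{m+1}),\qquad h\mapsto\textstyle\sum_{\ell=0}^m h^{(\ell)}z^\ell.
\]
By Definition \ref{def:charts}(3) and \eqref{eq:order},
\[
\ord_{v'}h^{(\ell)}\geq\ell\,\nu_{v'}-n_v(h)\ord_{v'}t_v.
\]
Put $n(h)=\sum_vn_v(h)$. If $\ell>2n(h)/\lambda$, the right-hand sides have positive sum over $v'$. A nonzero rational function has a divisor of degree zero, so then $h^{(\ell)}=0$.

Fix generators $h_1,\dots,h_a$ of $A$, one of which is $u$. Fix $d\geq 1$ such that their relations are generated in degree at most $d$. These choices do not depend on $m$. Since
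\[
m\lambda\geq\frac{\sigma}{N+1}\sum_{\ell\in I_m}\frac1\ell\longrightarrow\infty,
\]
we can choose $m$ with $2d\,n(h_i)/\lambda\leq m$ for all $i$. The polynomials $\sum_\ell h_i^{(\ell)}z^\ell$ then have degree at most $m/d$. Substituting them into a relation of degree at most $d$ gives a polynomial of degree at most $m$ which is divisible by $z^{m+1}$, and hence zero. We obtain a homomorphism $A\to K'[z]$ sending $u$ to $u(z)$.

Suppose that $u(z)=0$. Let $\ell$ be minimal with $s^{(\ell)}\neq0$, and let $b\in K'$ be a nonzero entry of $s^{(\ell)}$. By \eqref{eq:triangular}, $\beta_vb$ is the value at $\iota$ of a $v$-coordinate of weight $\ell$. Thus $\ord_{v'}(\beta_vb)\geq\ell\nu_{v'}$ for all $v'$. Summing and using \eqref{eq:beta}, we get $0\geq\ell\sum\nu_{v'}>0$, which is absurd.
\end{proof}

\section{Interpolation on affine complete intersections}\label{sec:interpolation}

We now prove Theorem \ref{thm:affine}, so $p>0$ from here on. Let $\bar f_i(x,x_{n+1})$ be the homogenization of $f_i$, and let $\oY\subset\PP^{n+1}$ be defined by the $\bar f_i$. Its hyperplane section $\{x_{n+1}=0\}$ is $D$. Thus $\oY$ is a complete intersection of dimension $N\geq2$ which is smooth along $D$. Its singular locus $\Sigma$ is finite, and $\oY$ is normal and integral. The matrix
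\[
J=(\partial\bar f_i/\partial x_a)_{1\leq i\leq c,\ 0\leq a\leq n}:\ \cO(1)^{\oplus(n+1)}\to\textstyle\bigoplus_i\cO(e_i)
\]
is surjective exactly on $\oY\smallsetminus\Sigma$. Its kernel $\cE$ on this open set satisfies $\cE|_D=\cE_D$.

\subsection{The exceptional boundary}

If $D$ is exceptional, then $\oY$ is a smooth quadric surface or a quadric cone. In the first case $Y\cong\SL_2/\GG_m$, and the jets lift to $\SL_2$. For an Artinian quotient $B$ of $\kk[z]$, the group $\SL_2(B)$ is generated by elementary matrices, so $\SL_2(\kk[z])\to\SL_2(B)$ is surjective. This gives the required curve.

In the second case $Y$ is the image of $\AA^3$ under $(a,b,t)\mapsto(a^2t,b^2t,abt)$, and this map is smooth over the smooth locus of $Y$. We lift the jets and interpolate in $\AA^3$. From now on we assume that $D$ is not exceptional.

\subsection{A positive curve through the given points}

Jovinelly, Lehmann and Riedl \cite{JLR} obtain free curves of higher genus from slope positivity. We need a variant with prescribed, possibly singular, points.

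We use the duality theorem of \cite{BDPP}, which holds in every characteristic, see \cite[Theorem 2.22]{FL} and \cite{Das}. It states that a line bundle on a projective variety $P$ which is not pseudo-effective has negative degree on an intersection of $\dim P-1$ very ample divisors on some projective birational model over $P$.

\begin{proposition}\label{prop:curve}
There are a smooth connected projective curve $C_1$, a morphism $y:C_1\to\oY$, a line bundle $\cL$ on $C_1$, and an injective map of sheaves $\xi:\cL^{\oplus N}\to y^*\cO(1)^{\oplus(n+1)}$ such that:
\begin{enumerate}
\item the image of $y$ meets $Y\smallsetminus\Sigma$ and contains $y_1,\dots,y_M$;
\item $J\xi=0$;
\item $\deg\cL>\deg\Delta$, where $\Delta$ is the divisor on $C_1$ cut out by the maximal minors of $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Pi$ be the projective space of $(n+1)\times N$ matrices. Let $P_0\subset\oY\times\Pi$ be the closure of
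\[
\{(y,[\xi]):\ y\notin\Sigma,\ J(y)\xi=0\}.
\]
Over $\oY\smallsetminus\Sigma$ this is the bundle of lines in $\cE^{\oplus N}$, with tautological line bundle $\cL=\cO(1)\boxtimes\cO(-1)$. Let $P$ be the blow-up of $P_0$ in the product of the ideal of maximal minors of $J$ and the ideals of the $y_j$. On $P$ these ideals define Cartier divisors $\Delta$ and $E_j$, and each $E_j$ is nonempty.

We claim that $\cL^{-1}(\Delta)$ is not pseudo-effective. Suppose it is. The bundle $\cO(1)\boxtimes\cO(1)=\cL^{-1}\otimes\cO_{\oY}(2)$ is big on $P$. Hence for every $a\geq1$ some positive power, say the $b$-th, of $\cL^{-a-1}(a\Delta)\otimes\cO_{\oY}(2)$ has a nonzero section. On $\oY\smallsetminus(\Sigma\cup\{y_1,\dots,y_M\})$ this gives a nonzero section of
\[
\Sym^{b(a+1)}\bigl((\cE^\vee)^{\oplus N}\bigr)(2b).
\]
Divide it by the largest possible power of $x_{n+1}$ and restrict to $D$. For $a+1>2/\epsilon$, the result contradicts Proposition \ref{prop:vanishing}. This proves the claim.

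By the duality theorem, $\cL(-\Delta)$ has positive degree on a complete intersection curve of very ample divisors on a birational model over $P$. For general divisors this curve is integral, and it meets the open set where $y\in Y\smallsetminus\Sigma$ and $\rk\xi=N$. By ampleness it meets the preimage of each $E_j$. Let $C_1$ be its normalization.
\end{proof}

Fix these data, and put $K_1=\kk(C_1)$. We also write $y$ for the corresponding smooth point of $Y(K_1)$, viewed as a vector of affine coordinates. For $v\in C_1$ with uniformizer $t$, put $n_v=\ord_v x_{n+1}$ and $\delta_v=\ord_v\Delta$. Trivialize $y^*\cO(1)$ at $v$ so that $x_{n+1}=t^{n_v}$. Choose a local generator of $\cL$, and let $\xi_v$ be the resulting matrix of $\xi$.

\begin{lemma}\label{lem:local}
For each $v$ there is a solution of $f_1=\dots=f_c=0$ of the form
\[
\phi_v(t,s_v)=y+t^{\delta_v-n_v}\bigl(\xi_vs_v+\theta_v\bigr),\qquad\theta_v\in(s_v)^2\,\kk[[t,s_v]]^{\oplus(n+1)},
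\]
where $s_v$ is a vector of $N$ variables. The substitution $x=\phi_v$ makes $s_v$ a system of formal coordinates on $Y$ at $y$ over $\kk((t))$. The choices can be made so that for one system $s$ of formal coordinates at $y$ over $K_1$ we have:
\begin{enumerate}
\item $s_v=s$ for almost all $v$;
\item $s_v\equiv\beta_vs\pmod{(s)^2}$ for scalars $\beta_v$ with $\sum_v\ord_v\beta_v=\deg\cL-\deg\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $c$ columns of $J$ forming a matrix $B$ with $\ord_v\det B=\delta_v$. We look for $\theta_v$ supported in the corresponding $c$ coordinates. Apply Taylor's formula to the $\bar f_i$ at the integral vector $(t^{n_v}y,t^{n_v})$. Since $J\xi_v=0$, the equations become
\[
t^{\delta_v}B\theta_v+t^{2\delta_v}Q(\xi_vs_v+\theta_v)=0,
\]
where $Q$ is a vector of polynomials over $\kk[[t]]$ without constant or linear terms. The matrix $t^{\delta_v}B^{-1}$ is integral. So $(s_v)$-adic iteration yields a unique solution $\theta_v$ of the required form. The columns of $\xi_v$ are a basis of the tangent space at $y$ over $\kk((t))$, so $s_v$ is a coordinate system.

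Fix a nonzero rational section $\tau$ of $\cL$, and $c$ columns of $J$ which are independent over $K_1$. The same construction over $K_1$, with the trivializations $x_{n+1}$ and $\tau$, defines $s$. For almost all $v$ these choices are valid at $v$, and using them there gives (1). In (2), $\beta_v$ is the quotient of $\tau$ by $t^{\delta_v}$ times the local generator of $\cL$, which gives the stated sum.
\end{proof}

\subsection{Imposing the jets}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $g$ be the genus of $C_1$, and let $q$ be a power of $p$ with
\begin{equation}\label{eq:q}
q\geq(2g+1)\textstyle\sum_jr_j.
\end{equation}
Let $C\to C_1$ be the purely inseparable cover with function field $K=K_1^{1/q}$. It is bijective on points, and $C$ again has genus $g$. We take $t_v=t^{1/q}$ as uniformizer at $v$.

Choose points $v_j\in C$ over $y_j$, and one further point $v_0$. By Riemann--Roch there is a function on $C$ with polar divisor $(2g+1)v_j$. Subtract its value at $v_0$ and invert. We obtain $a_j\in K^*$ whose only zero is $v_j$, of order $2g+1$, and which has a pole at $v_0$.

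Represent $\gamma_j$ by a vector of polynomials in $T$, and put $\psi_j=a_j-u$. Let $A$ be the subalgebra of $K[Y][u,\psi_1^{-1},\dots,\psi_M^{-1}]$ generated by $K[Y][u]$ and the entries of the vectors
\begin{equation}\label{eq:generators}
\frac{x-\gamma_j(a_j^{r_j}\psi_j)}{\psi_j^{r_j}},\qquad j=1,\dots,M.
\end{equation}
Let $o$ be the point $x=y$, $u=0$. No $\psi_j$ vanishes at $o$, so near $o$ the scheme $\Spec A$ is $Y_K\times\AA^1$. It is smooth there, with formal coordinates $(u,s)$.

We construct a positive system of charts. Put $u_{v_0}=t_{v_0}u$, and $u_v=u$ for $v\neq v_0$. Then $\sum_v\ord_v\alpha_v=1$. By the choice of $a_j$,
\begin{equation}\label{eq:inverse}
\psi_j^{-1}=a_j^{-1}(1-u/a_j)^{-1}\in\cO_v[[u_v]]\qquad\text{for all }v\neq v_j.
\end{equation}
We specify $s_v$ by giving a solution $x$ of the equations of $Y$ as a power series in $(u,s_v)$ with constant term $y$. There are three cases.

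\smallskip\noindent\emph{Case 1: $v\notin\{v_1,\dots,v_M\}$.} Put $x=\phi_v(t_v^q,s_v)$, as in Lemma \ref{lem:local}.

\smallskip\noindent\emph{Case 2: $v=v_j$ and $y_j$ is singular.} Here $r_j=1$, $n_v=0$ and $\delta_v>0$, so $\phi_v(0,s_v)=y_j$. By \eqref{eq:q}, the element $t_v^q/a_j$ lies in $\cO_v$. Since $\psi_j$ lies in the maximal ideal of $\cO_v[[u]]$, we may put
\[
x=\phi_v\bigl((t_v^q/a_j)\,\psi_j,\ s_v\bigr)\in\cO_v[[u,s_v]]^{\oplus(n+1)}.
\]
This solves the equations of $Y$, because their coefficients lie in $\kk$. For $u=0$ it equals $\phi_v(t_v^q,s_v)$, and modulo $\psi_j$ it equals $y_j$.

\smallskip\noindent\emph{Case 3: $v=v_j$ and $y_j$ is smooth.} Here $n_v=\delta_v=0$. Write $r=r_j$, and translate so that $y_j=0$. Split the coordinates as $x=(x',x'')$ so that $Y$ is formally a graph $x''=\Theta(x')$ at $y_j$, with $\Theta$ a vector of power series over $\kk$. Primes will denote the $x'$-components. The vector $y'$ is divisible by $t_v^q$, so by \eqref{eq:q} the vector
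\[
\eta=\bigl(y'-\gamma_j'(a_j^{r+1})\bigr)/a_j^r
\]
has entries in $\cO_v$. Put
\[
x'=\gamma_j'(a_j^r\psi_j)+\psi_j^r\,(\eta+\xi_v's_v),\qquad x''=\Theta(x').
\]
The entries of $x'$ lie in the maximal ideal of $\cO_v[[u,s_v]]$, so $x$ is well defined and integral. Since $\gamma_j''\equiv\Theta(\gamma_j')$ modulo $T^r$, we have $x\equiv\gamma_j(a_j^r\psi_j)$ modulo $\psi_j^r$. For $u=0$ we have $x\equiv y+a_j^r\xi_vs_v$ modulo $(s_v)^2$.

\smallskip
In each case $(u_v,s_v)$ is a coordinate system, and Definition \ref{def:charts}(1) holds by Lemma \ref{lem:local}. The scalar $\beta_v$ is that of Lemma \ref{lem:local} in Cases 1 and 2, and is divided by $a_j^{r_j}$ in Case 3. Computing orders on $C$, we find
\[
\textstyle\sum_v\ord_v\beta_v\geq q(\deg\cL-\deg\Delta)-(2g+1)\sum_jr_j\geq0.
\]
This gives Definition \ref{def:charts}(2). Condition (3) holds for $u$ and for the entries of $x$ by construction. For the $j$-th vector in \eqref{eq:generators}, it follows from \eqref{eq:inverse} at the points $v\neq v_j$. At $v_j$ it follows from the congruences modulo $\psi_j^{r_j}$ in Cases 2 and 3.

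Apply Proposition \ref{prop:polynomial} with $I=\{\ell\geq1:\ell\equiv1\bmod p\}$. We obtain $x(z)\in Y(\overline K[z])$ and a nonconstant polynomial $u(z)$ such that
\[
x(z)\equiv\gamma_j\bigl(a_j^{r_j}(a_j-u(z))\bigr)\pmod{(a_j-u(z))^{r_j}}\qquad\text{for all }j.
\]
Choose $z_j\in\overline K$ with $u(z_j)=a_j$. These data and congruences are defined over a finitely generated $\kk$-subalgebra of $\overline K$ containing all $a_j^{-1}$. Specializing at a closed point, we may assume that they are defined over $\kk$, with $a_j\neq0$.

The choice of $I$ gives $z\,\frac{du}{dz}=u$. Hence $z_j\frac{du}{dz}(z_j)=a_j\neq0$, and $T_j=a_j^{r_j}(a_j-u(z))$ is a local parameter at $z_j$. The morphism $f=x(z)$ has the required properties.
\end{proof}

\end{document}
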